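\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The universal enveloping of an $L_\infty$-algebra\\ without homotopy transfer.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Baranovsky's theorem that $Sym^*(L)$, for an
$L_\infty$-algebra $L$, carries an $A_\infty$-structure which behaves like a
universal enveloping algebra. The structure is singled out by linear
equations, and most of its properties follow from uniqueness. We also
recover the invariant contracting homotopy on the cobar construction,
with no choices involved.
\end{abstract}

\section{Introduction}

This article gives a short proof of the main result of Baranovsky \cite{B}
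(Theorem 2 there, Theorem \ref{main} below). For an $L_\infty$-algebra $L$
it provides an $A_\infty$-algebra $U(L)$ on the space $Sym^*(L)$ which
extends the brackets of $L$, is compatible with $L_\infty$-morphisms, the
coproduct and the antipode, and is the usual enveloping algebra when $L$ is
a DG Lie algebra.

The known route passes through a much larger algebra. In \cite{B} the cobar
construction $\Omega Sym^*_c(sL)$ is described by chains on permutahedra and
contracted onto $Sym^*(L)$ by a chosen equivariant homotopy. The contraction
is extended to bar constructions and perturbed, cf.\ \cite{GLS}, and the
properties of $U(L)$ are extracted from the perturbation series. Getzler
\cite{G} makes the first step explicit by means of a homotopy of De Wilde and
Lecomte, and reviews another homotopy found in \cite{DESW}; the perturbation
step stays the same. Moreno-Fern\'andez \cite{MF} and Khoroshkin and Tamaroff
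\cite{KT} also reach $Sym^*(L)$ by homotopy transfer.

We work on $Sym^*(L)$ from the start. Let $\mu$ be its commutative product and
$\overline\Delta$ its reduced coproduct. We show that there is
\textit{exactly one} augmented $A_\infty$-structure with
$m_n\circ Alt=l_n$ on $L^{\otimes n}$ for $n\geq1$ and
$$
m_2\,\overline\Delta=\mu\,\overline\Delta,\qquad
\sum_{i=1}^{n-1}(-1)^i\,m_n\big(1^{\otimes(i-1)}\otimes\overline\Delta
\otimes1^{\otimes(n-1-i)}\big)=0\quad(n\geq3).
$$
The operations, morphisms and homotopies are each defined by a one-line
recursion. A single vanishing statement, Lemma \ref{van}, shows that they
satisfy the required equations and that they are unique. The proof uses
neither the cobar construction nor the perturbation lemma, and no homotopy
has to be chosen or computed. Its only homological input is the Koszul
resolution. The classical PBW theorem is not assumed and comes out as a
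special case.

The closest precedent for the method is the proof of the PBW theorem by
Braverman and Gaitsgory \cite{BG}, who deform an associative product order by
order, prescribing it on the Koszul subcomplex. Correcting a differential
inductively is also the method of the filtered models in \cite{HS}. The idea of
obtaining $U(\phi)$ by extending $\phi$ from the Chevalley--Eilenberg coalgebra
to the bar construction appears in \cite{KT}, where a model structure gives it
up to homotopy. Finite dimensional Hodge theory goes back to Eckmann \cite{E},
and fixing the solution of a recursion by an adjoint differential is familiar
from the work of Kuranishi \cite{Ku} and Fedosov \cite{F}. What we add is the
normalization displayed above and the deduction of the whole theorem from it.

In Section 2 we state a decomposition of the bar construction, Theorem
\ref{hodge}, and use it to construct $U(L)$ and prove Theorem \ref{main}. We
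then check that our $U(L)$ is isomorphic to that of \cite{B}, whichever
homotopy is chosen there. Section 3 proves the decomposition and deduces
Theorem 1 of \cite{B} from it. Section 4 lists two questions, and the appendix
fixes the standard definitions. The equivalences of module categories in
\cite{B} are not discussed.

\section{The Enveloping Algebra}

\subsection{Conventions}

The ground field $k$ has characteristic zero. Differentials have degree $+1$,
the suspension $s$ has degree $-1$, and the Koszul sign rule applies to tensor
products of maps and to permutations. We write $\omega_p$ for the permutation
which reverses $p$ tensor factors, and $Alt=\sum_\sigma sgn(\sigma)\,\sigma$.

Let $\pi:T^*_c(W)\to W$ be the projection of a tensor coalgebra onto its
cogenerators. A coalgebra morphism or a coderivation $R$ with values in
$T^*_c(W)$ is determined by $\pi R$, which can be prescribed freely. The
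formulas are recalled in the appendix, and we constantly use the following
consequence of them.

\begin{itemize}
\item[$(*)$] On a word $x$, the difference $Rx-\pi Rx$ involves only the
values of $\pi R$ on proper subwords of $x$. If $R$ is a coderivation,
or an $(F,G)$-coderivation, it is linear in these values.
\end{itemize}

\subsection{Enveloping algebra: the Lie case and the plan.}

For a graded vector space $V$ let $S=Sym^*(V)$ be the symmetric algebra, with
the coproduct for which $V$ is primitive. On the augmentation ideal
$\overline S$ write $\overline\Delta a=\sum a'\otimes a''$. If $V$ is an
ordinary Lie algebra, symmetrization carries the product of its enveloping
algebra to a product $*$ on $S$ with
$$
v*w-w*v=[v,w],\qquad \sum a'*a''=\sum a'a''.
$$
(The second equation holds because $v^i*v^j=v^{i+j}$ and the powers $v^n$ span
$S$.) Our plan is to take the analogues of these two equations as a definition.
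They prescribe the operations on two subspaces $C$ and $K$ of the bar
construction, and the $A_\infty$-relations will force the remaining values.

Set $B=B(V)=T^*_c(s\overline S)$. A word
$[a_1|\ldots|a_p]=sa_1\otimes\ldots\otimes sa_p$ with $a_i\in Sym^{n_i}(V)$ has
\textit{length} $p$ and \textit{weight} $n_1+\ldots+n_p$. Subscripts on $B$ and
its subspaces refer to weight. The bar differential $b$ and an operator
$\delta$ are given by
\begin{align*}
b\,[a_1|\ldots|a_p]&=\sum_i(-1)^{e_i+\deg a_i}\,
[a_1|\ldots|a_ia_{i+1}|\ldots|a_p],\\
\delta\,[a_1|\ldots|a_p]&=\sum_i\sum(-1)^{e_i+\deg a_i'}\,
[a_1|\ldots|a_i'|a_i''|\ldots|a_p],
\end{align*}
where $e_i=\deg\,[a_1|\ldots|a_{i-1}]$. Both preserve weight. Put
$$
C=Sym^*_c(sV)\subset T^*_c(sV)\subset B,\qquad K=\delta B,
$$
so that $C$ is the subcoalgebra of symmetric tensors. Both subspaces are graded
by weight and by length, and $\pi(K)=0$.

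A degree zero map $u:V\to W$ induces a coalgebra morphism $B(u):B(V)\to B(W)$,
which applies $Sym(u)$ to each letter. A differential on $V$ extends to a
derivation $d$ of $S$. We let $\partial$ be the induced length preserving
differential of $B$, so that $\partial[a]=-[da]$. Finally, $\rho$ denotes the
involution of $B$ equal to $(-1)^{p+n}\omega_p$ in length $p$ and weight $n$.

\begin{theorem}\label{hodge}
There is a direct sum decomposition
$$
B=C\oplus K\oplus bK.
$$
The operators $b$ and $\delta$ have square zero and vanish on $C$, and the maps
$b:K\to bK$ and $\delta:bK\to K$ are bijective. Moreover, $b$ and $\delta$
commute with $\rho$ and with all $B(u)$, and anticommute with $\partial$. In
particular $\rho$, $B(u)$ and $\partial$ respect the three summands.
\end{theorem}
We postpone the proof, which is linear algebra together with the Koszul
resolution, to Section 3.

\subsection{Enveloping algebra: construction and properties.}

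\textit{Construction.}

\medskip\noindent
Let $(L,\{l_n\}_{n\geq1})$ be an $L_\infty$-algebra and take $V=(L,l_1)$. Then
$C$ underlies the Chevalley--Eilenberg coalgebra $C(L)$, whose differential we
denote by $Q$. The operator $Q-\partial$ on $C$ encodes the $l_n$ with $n\geq2$,
so it lowers weight and kills $sL$.

Consider any operator $D=b+\partial+t$ on $B$ such that $t$ strictly lowers
weight. For $y\in K_n$ we have $Dy\equiv by$ modulo $K_n+B_{<n}$. By Theorem
\ref{hodge}, $D$ is therefore injective on $K_n$ and
\begin{equation}\label{split}
B_{\leq n}=B_{<n}\oplus C_n\oplus K_n\oplus DK_n .
\end{equation}

\begin{lemma}\label{van}
Let $D$ be as above and let $R:B\to T^*_c(W)$ be an $(F,G)$-coderivation such
that $RD=D'R$ for some linear operator $D'$. If $\pi R$ vanishes on
$C\oplus K$, then $R=0$.
\end{lemma}
\textit{Proof.} Suppose that $R=0$ on $B_{<n}$. By $(*)$ we have $R=\pi R$ on
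$B_n$, so $R$ kills $C_n$ and $K_n$. Then $RDK_n=D'RK_n=0$, and $R=0$ on
$B_{\leq n}$ by (\ref{split}). $\square$

\begin{prop}\label{str}
There is a unique coderivation $D$ of $B$, of degree $1$, such that
$$
D^2=0,\qquad D=Q\ \textrm{ on }C,\qquad \pi D=\pi b\ \textrm{ on }K.
$$
It has the form $b+\partial+t$, where $t$ lowers weight and kills the words of
length one.
\end{prop}
\textit{Proof.} Define a coderivation $t$ by induction on weight:
\begin{equation}\label{rec}
\pi t=\pi(Q-\partial)\ \textrm{ on }C,\qquad \pi t=0\ \textrm{ on }K,\qquad
\pi t(by)=-\pi(b+t)\,ty\ \textrm{ for }y\in K.
\end{equation}
This makes sense: for $y\in K_n$ we have $\pi ty=0$, so by $(*)$ the element
$ty$ is already known and lies in $B_{<n}$, where $t$ is already defined. It
follows that $t$ lowers weight. By the same induction $t$ kills words of length
one. Indeed, it kills $sL$; a word of length one and larger weight is $by$ with
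$y\in K$ of length two, and then $ty=0$ by $(*)$.

Set $D=b+\partial+t$. Then $\pi D=\pi b$ on $K$. On the subcoalgebra $C$ we have
$\pi D=\pi Q$, hence $D=Q$. The coderivation $D^2$ commutes with $D$ and
vanishes on $C$. Since $(b+\partial)^2=0$, for $y\in K$ we get
$$
\pi D^2y=\big(\pi t\,by+\pi(b+t)\,ty\big)+\partial\,\pi ty+\pi t\,\partial y=0
$$
by (\ref{rec}), as $\partial y\in K$. Lemma \ref{van} gives $D^2=0$. If $D'$ is
a second solution, the coderivation $R=D-D'$ satisfies $RD=-D'R$, and the same
lemma gives $R=0$. $\square$

\medskip
We denote by $U(L)$ the space $Sym^*(L)$ with the $A_\infty$-structure
$\{m_n\}$ encoded by $D$. Thus $BU(L)=(B,D)$, and $C(L)$ is a DG subcoalgebra of
it. Also $m_1=d$, and $m_2-\mu$ lowers weight. The algebra $U(L)$ has the
following universal property.

\begin{prop}\label{univ}
Let $A$ be an augmented $A_\infty$-algebra with bar construction $(BA,D_A)$.
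\begin{itemize}
\item[(a)] Every DG coalgebra morphism $\phi:C(L)\to BA$ extends uniquely to a
DG coalgebra morphism $F:BU(L)\to BA$ with $\pi F=0$ on $K$.
\item[(b)] If two DG coalgebra morphisms $F,G:BU(L)\to BA$ agree on $C(L)$,
there is a unique $(F,G)$-coderivation $H$ of degree $-1$ with $F-G=D_AH+HD$
and $\pi H=0$ on $C\oplus K$.
\end{itemize}
\end{prop}
\textit{Proof.} (a) Using (\ref{split}), define a coalgebra morphism $F$ by
induction on weight:
$$
\pi F=\pi\phi\ \textrm{ on }C,\qquad \pi F=0\ \textrm{ on }K,\qquad
\pi F(Dy)=\pi D_AFy\ \textrm{ for }y\in K.
$$
As before, $Fy$ is already known by $(*)$. We have $F=\phi$ on $C$. The
$(F,F)$-coderivation $R=FD-D_AF$ satisfies $RD=-D_AR$, and $\pi R$ vanishes on
$C\oplus K$. Hence $R=0$ by Lemma \ref{van}. For uniqueness, apply the lemma to
the difference of two extensions.

(b) Define $H$ in the same way by
$$
\pi H=0\ \textrm{ on }C\oplus K,\qquad
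\pi H(Dy)=\pi(F-G-D_AH)y\ \textrm{ for }y\in K.
$$
Then $H=0$ on $C$. The $(F,G)$-coderivation $R=F-G-D_AH-HD$ satisfies $RD=D_AR$,
and $\pi R$ vanishes on $C\oplus K$. Hence $R=0$. For uniqueness, apply the lemma
to the difference of two solutions. $\square$

\bigskip\noindent
\textbf{Definition.} For an $L_\infty$-morphism $\phi:C(L)\to C(M)$, let
$U(\phi):BU(L)\to BU(M)$ be the extension of $C(L)\to C(M)\subset BU(M)$ given by
(a). For a second morphism $\psi:C(M)\to C(N)$, let $H(\phi,\psi)$ be the homotopy
given by (b) for $F=U(\psi\phi)$ and $G=U(\psi)U(\phi)$, both of which extend
$\psi\phi$.

\begin{theorem}\label{main}
Let $L,M,N$ be $L_\infty$-algebras, and let $\phi:C(L)\to C(M)$ and
$\psi:C(M)\to C(N)$ be $L_\infty$-morphisms.
\begin{enumerate}
\item $U(\phi)$ is an $A_\infty$-morphism $U(L)\to U(M)$ with first component
$Sym(\phi_1)$.

\item If $\phi$ is strict, so is $U(\phi)$.

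\item The coproduct $Sym^*(L)\to Sym^*(L)\otimes Sym^*(L)\simeq Sym^*(L\oplus L)$
is a strict $A_\infty$-morphism $U(L)\to U(L\oplus L)$.

\item One has
$$
U(\psi\phi)-U(\psi)U(\phi)=D\,H(\phi,\psi)+H(\phi,\psi)\,D,
$$
and $H(\phi,\psi)=0$ whenever $\phi$ or $\psi$ is strict.

\item If $(L,l_1,l_2)$ is a DG Lie algebra, then $(U(L),m_1,m_2)$ is a DG algebra,
isomorphic to the classical enveloping algebra of $(L,l_1,l_2)$.

\item The involution $\iota$ equal to $(-1)^j$ on $Sym^j(L)$ is a strict morphism
$U(L)\to U(L)^{op}$. That is,
$$
m_n\circ\iota^{\otimes n}=\iota\circ m_n^{op},\qquad\textrm{where}\quad
m_n^{op}=(-1)^{(n-1)(n-2)/2}\,m_n\circ\omega_n .
$$

\item For all $n\geq1$ one has $m_n\circ Alt=l_n$ on $L^{\otimes n}$.
\end{enumerate}
\end{theorem}
The sign in $m_n^{op}$ is not displayed in \cite{B} and has to be read there as
part of $\omega_n$. With Koszul signs alone, (vi) and (vii) would give $l_3=-l_3$.

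\bigskip\noindent
\textit{Proof of (i) - (iv).} Write $F=U(\phi)$ and $\Phi=B(\phi_1)$. Recall that
$\Phi$ commutes with $b$ and $\pi$ and maps $K$ into $K$.

For (i) we need $F[a]=\Phi[a]$ for $a\in Sym^n(L)$. This holds for $n=1$ because
$F$ extends $\phi$. For $n\geq2$ take $y=\delta[a]\in K$, so that
$by=(2^n-2)[a]$ and $ty=0$. Since $\pi Fy=0$, induction on $n$ gives
$Fy=\Phi y\in K$. As $\pi F$ also kills $\partial y\in K$, we find
$$
\pi F\,by=\pi FDy=\pi DFy=\pi b\,\Phi y=\pi\Phi\,by,
$$
and it remains to divide by $2^n-2$.

If $\phi$ is strict, then $\Phi=\phi$ on $C$. The $(\Phi,\Phi)$-coderivation
$R=\Phi D-D\Phi$ satisfies $RD=-DR$ and vanishes on $C$, while on $K$ we have
$\pi R=\pi(\Phi b-b\Phi)=0$. By Lemma \ref{van}, $\Phi$ commutes with $D$. Since
$\pi\Phi(K)=0$, Proposition \ref{univ}(a) gives $U(\phi)=\Phi$, which proves (ii).
As in \cite{B}, part (iii) is the case of the diagonal $L\to L\oplus L$.

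The equation in (iv) holds by the definition of $H(\phi,\psi)$. If $\phi$ is
strict then $U(\phi)$ maps $K$ into $K$, and if $\psi$ is strict then $U(\psi)$
commutes with $\pi$. In both cases $\pi U(\psi)U(\phi)$ kills $K$. The two
uniqueness statements of Proposition \ref{univ} now give
$U(\psi)U(\phi)=U(\psi\phi)$ and $H(\phi,\psi)=0$.

\bigskip\noindent
\textit{Proof of (v) - (vii).} Part (vii) is the equation $\pi D=\pi Q$ on $C$,
written out by formula (\ref{signs}) of the appendix.

For (v), look at the recursion (\ref{rec}). If $y\in K$ has length three, then
$ty$ has length two, and both $ty$ and $\pi(b+t)ty$ involve $\pi t$ only on words
of length two. Hence $m_2$ depends only on $l_2$. As $m_1=d$ depends only on
$l_1$, we may assume that $l_n=0$ for $n\geq3$. Then $\pi t$ vanishes in all
lengths $\geq3$, by induction on weight. This is clear on $C\oplus K$; and if
$y\in K$ has length $\geq4$, then $ty$ has length $\geq3$ and smaller weight, so
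$\pi(b+t)ty=0$.

Thus $U(L)$ is a DG algebra. By (vii), the inclusion of $L$ extends to a DG algebra
morphism from the classical enveloping algebra $U^{cl}(L)$. Consider
$$
Sym^*(L)\longrightarrow U^{cl}(L)\longrightarrow U(L),
$$
where the first arrow is symmetrization. That arrow is onto, since the generators
of $U^{cl}(L)$ commute up to shorter products. The composition is the identity plus
a map which lowers weight, so it is bijective. Hence both arrows are bijective.

For (vi), note that $\rho$ reverses the coproduct of $B$, so $\rho D\rho$ is again a
coderivation of square zero. Moreover, $\rho$ is the identity on $C$, preserves $K$,
and commutes with $b$ and $\pi$. The uniqueness in Proposition \ref{str} gives
$\rho D\rho=D$. Now compose $\pi D\rho=\rho\,\pi D$ with $s^{\otimes n}$ and use
$$
\rho\,s^{\otimes n}=(-1)^{n(n+1)/2}\,s^{\otimes n}\,\omega_n\,\iota^{\otimes n}.
$$
The result is $(-1)^{n(n+1)/2}\,m_n\,\omega_n\,\iota^{\otimes n}=-\iota\,m_n$. This is
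(vi), because $n(n+1)/2$ and $(n-1)(n-2)/2$ have opposite parity. $\square$

\subsection{Enveloping algebra: comparison with the transferred structure.}

Nothing in this subsection is needed for Theorem \ref{main}. It shows that we have
constructed the same algebra as \cite{B}, up to isomorphism. For minimal $L$,
statements of this kind are proved in \cite{KT}.

\begin{prop}\label{comp}
(a) The map $\Omega C(L)\to\Omega BU(L)$ of cobar constructions, induced by the
inclusion $C(L)\subset BU(L)$, is a quasi-isomorphism.

(b) Let $D'$ be a square zero coderivation of $B$, of degree $1$, such that $D'=Q$ on
$C$ and $D'-b-\partial$ lowers weight. Then there is a DG coalgebra isomorphism
$(B,D)\to(B,D')$ which is the identity on $C$.
\end{prop}
\textit{Proof.} (a) Filtering by weight, we may replace the inclusion by
$(C,\partial)\subset(B,b+\partial)$. This is a quasi-isomorphism, since its complement
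$K\oplus bK$ is the cone of an isomorphism. In each weight the filtration of a cobar
construction by the number of factors is finite, so the K\"unneth formula proves the
claim.

(b) Let $F:(B,D)\to(B,D')$ extend the inclusion of $C$ as in Proposition
\ref{univ}(a). We show by induction that $F-1$ lowers weight, so that $F$ is
invertible. By $(*)$ it suffices to treat $\pi F-\pi$. This map vanishes on
$C\oplus K$. For $y\in K_n$ we thus have $Fy\equiv y$ modulo $B_{<n}$, and then
$\pi FDy=\pi D'Fy\equiv\pi Dy$. Now use (\ref{split}). $\square$

\medskip
Part (b) applies to the differential $d_L$ of \cite[Section 2.3]{B}, for any choice
of homotopy. It restricts to $Q$ by \cite[Theorem 3(i)]{B}. In the series defining it,
the terms containing a bracket $l_n$ with $n\geq2$ lower weight. The other terms add
up to $b+\partial$, because the projection onto $Sym^*(L)$ is multiplicative and kills
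the image of the homotopy.

\section{A decomposition of the bar construction}

\subsection{An inner product}

Choose an ordered homogeneous basis $\{x_i\}$ of $V$. In this basis $B$, $C$, $b$ and
$\delta$ are defined over $\mathbb Q$, so to prove the decomposition we may take
$k=\mathbb Q$. Declare the nonzero monomials $x^\alpha$ orthogonal, with
$\langle x^\alpha,x^\alpha\rangle=\alpha!=\prod_i\alpha_i!$, and give $B$ the induced
positive definite form, in which words of monomials are orthogonal.

If $x^\beta x^\gamma=\pm x^\alpha$, then $x^\beta\otimes x^\gamma$ occurs in the
coproduct of $x^\alpha$ with coefficient $\pm\alpha!/(\beta!\,\gamma!)$, the sign being
the same, and no other terms occur. So the product and the coproduct are adjoint.
The sign with which $\delta$ inserts a bar is the sign with which $b$ erases it.
Therefore $\delta$ is the adjoint of $b$.

\subsection{Proof of Theorem \ref{hodge}.}

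From $b^2=0$ we get $\delta^2=0$ and $bB\perp\delta B$. Both operators preserve the
span of the words with a given total exponent, and these spans are finite
dimensional. Hence
$$
B=\mathcal H\oplus\delta B\oplus bB,\qquad \mathcal H=\ker b\cap\ker\delta,
$$
with $\ker b=(\delta B)^\perp=\mathcal H\oplus bB$ and
$\ker\delta=(bB)^\perp=\mathcal H\oplus\delta B$. It follows that $b:K\to bB$ and
$\delta:bB\to K$ are bijective, and that $\mathcal H$ is isomorphic to the homology of
$(B,b)$, compatibly with length and weight. We have to show that $\mathcal H=C$.

The homology of the bar construction in length $p$ is $Tor^S_p(k,k)$. Compute it
instead from the Koszul complex $S\otimes Sym^*(sV)$, whose differential is the
derivation $sv\mapsto v$, $v\mapsto0$. This complex is a free resolution of $k$, because
the graded commutator of its differential with the derivation $v\mapsto sv$,
$sv\mapsto0$ is multiplication by the total polynomial degree. Its $p$-th term is
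generated in weight $p$, so $Tor_p^S(k,k)$ is concentrated in weight $p$. Thus
$\mathcal H\subset\bigoplus_p(sV)^{\otimes p}$.

On $(sV)^{\otimes p}$ the operator $\delta$ is zero. The $p-1$ terms of $b$ take values
in different direct summands, and the kernel of the $i$-th term consists of the tensors
fixed by the transposition $(i,i+1)$. Hence $\mathcal H=C$.

It remains to check the symmetries, now over any $k$. The operators $b$ and $\delta$ are
obtained by applying
$$
s\,\mu\,(s\otimes s)^{-1}\qquad\textrm{and}\qquad (s\otimes s)\,\overline\Delta\,s^{-1}
$$
in all possible positions. They commute with $B(u)$ because $Sym(u)$ is a bialgebra
morphism. They anticommute with $\partial$ because $d$ is both a derivation and a
coderivation of $S$. Finally, $S$ is commutative and cocommutative while
$\omega_2(s\otimes s)=-(s\otimes s)\omega_2$, so they anticommute with the reversal of
words. Since they preserve weight and change length by one, they commute with $\rho$.
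$\square$

\subsection{Relation with the cobar construction.}

Although we did not need it, the homotopy on which \cite{B} is based can be read off from
the same decomposition. For a complex $V$ let $A(V)=\Omega Sym^*_c(sV)$, with differential
$d_\Omega$. Let $f:A(V)\to Sym^*(V)$ be the algebra morphism which is the identity on the
generators $V$ and kills the generators of higher weight. Let
$g:Sym^*(V)\to T^*(V)\subset A(V)$ be symmetrization, so that $fg=1$.

\begin{cor}[{\cite[Theorem 1]{B}}]
There is a homotopy $h$ on $A(V)$, natural in $V$, with
$$
1-gf=d_\Omega h+hd_\Omega,\qquad fh=0,\qquad hg=0,\qquad h^2=0.
$$
It commutes with the anti-involution $\iota_\Omega$ of $A(V)$ equal to $-1$ on the
generators.
\end{cor}
\textit{Proof.} Only the parity of $s$ matters in Theorem \ref{hodge}. Apply it to $sV$,
shifting the letters by $s^{-1}$ instead of $s$. Then $B$ becomes $A(V)$, with
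$d_\Omega=\partial+\delta$ (under the convention $\partial-\delta$, change the sign of $h$
below). The subspace $C$ becomes the image of $g$, and $\iota_\Omega=(-1)^n\rho$ in weight
$n$.

The map $f$ kills every word with a letter of weight $\geq2$, and $\delta$ sends a letter
of weight two to a sum of commutators. So $f$ kills $K\oplus bK$, and $gf$ is the
projection onto $C$. Let $h$ be zero on $C\oplus bK$ and, on $K$, the inverse of
$\delta:bK\to K$. Then $\delta h+h\delta=1-gf$ and the three side conditions hold. By the
last part of Theorem \ref{hodge}, $h$ is natural, commutes with $\iota_\Omega$ and
anticommutes with $\partial$. $\square$

\section{Further questions}

\begin{itemize}
\item The recursion (\ref{rec}) requires projecting onto $bK$ and inverting $b:K\to bK$.
Is there a closed formula for the resulting $m_n$, as there is for the homotopy in
\cite{G}?

\item The homotopy of Section 3.3 can be used in the construction of \cite{B}. By
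Proposition \ref{comp} the result is isomorphic to $U(L)$. Are the two structures equal?
\end{itemize}

\section{Appendix}

\subsection{Morphisms and coderivations}

Let $X=k\oplus\overline X$ be one of the coalgebras $B$ or $C$, and let
$\Delta^{(p)}:\overline X\to\overline X^{\otimes p}$ be its iterated reduced coproduct,
which cuts a word into $p$ nonempty subwords. Coalgebra morphisms are assumed to have degree
zero and to send $1$ to $1$. For two such morphisms $F,G:X\to T^*_c(W)$, an
\textit{$(F,G)$-coderivation} is a homogeneous linear map $R$ with $R(1)=0$ and
$$
\Delta R=(F\otimes R+R\otimes G)\Delta .
$$
Ordinary coderivations are the case $F=G=1$. Iterating the defining equations gives, on
$\overline X$,
$$
F=\sum_{p\geq1}(\pi F)^{\otimes p}\Delta^{(p)},\qquad
R=\sum_{i,j\geq0}\big((\pi F)^{\otimes i}\otimes\pi R\otimes(\pi G)^{\otimes j}\big)
\Delta^{(i+1+j)}.
$$
Conversely, these formulas define a morphism and an $(F,G)$-coderivation for any choice of
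$\pi F$ and $\pi R$. They imply $(*)$.

Let $D$ and $D'$ be coderivations of degree $1$ of $X$ and $T^*_c(W)$. The following facts
are checked by applying $\Delta$. The square $D^2$ is a coderivation, $FD-D'F$ is an
$(F,F)$-coderivation, and $F-G$ is an $(F,G)$-coderivation. If $FD=D'F$ and $GD=D'G$, and
$H$ is an $(F,G)$-coderivation of degree $-1$, then $D'H+HD$ is an $(F,G)$-coderivation.

\subsection{$A_\infty$- and $L_\infty$-algebras}

An augmented $A_\infty$-structure on $A=k\oplus\overline A$ is a square zero coderivation
$D$ of degree $1$ on $BA=T^*_c(s\overline A)$. An $L_\infty$-structure on $L$ is such a
coderivation $Q$ on $C(L)=Sym^*_c(sL)$. With the signs of \cite{B}, the operations are
defined by
\begin{equation}\label{signs}
\pi D\,s^{\otimes n}=(-1)^n\,s\,m_n,\qquad
\pi Q\,s^{\otimes n}Alt=(-1)^n\,s\,l_n .
\end{equation}
Here $s^{\otimes n}Alt=\big(\sum_\sigma\sigma\big)s^{\otimes n}$ maps $L^{\otimes n}$ onto
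$Sym^n_c(sL)$. The $m_n$ are extended from $\overline A$ to $A$ by making $1$ a strict unit.
In both cases, morphisms are morphisms of the corresponding DG coalgebras. The components of
a morphism $F$ are the desuspended restrictions of $\pi F$ to the various lengths, and $F$ is
\textit{strict} if $\pi F$ vanishes in lengths $\geq2$.

\begin{thebibliography}{DESW}

\bibitem[B]{B} Baranovsky, V.: A universal enveloping for $L_\infty$-algebras.
\textit{Math. Res. Lett.} \textbf{15} (2008), 1073--1089. Numbering follows the preprint
arXiv:0706.1396 of June 2007.

\bibitem[BG]{BG} Braverman, A.; Gaitsgory, D.: Poincar\'e--Birkhoff--Witt theorem for
quadratic algebras of Koszul type. \textit{J. Algebra} \textbf{181} (1996), 315--328.

\bibitem[DESW]{DESW} Dippell, M.; Esposito, C.; Schnitzer, J.; Waldmann, S.: Global
homotopies for differential Hochschild cohomologies, preprint arXiv:2410.15903.

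\bibitem[E]{E} Eckmann, B.: Harmonische Funktionen und Randwertaufgaben in einem Komplex.
\textit{Comment. Math. Helv.} \textbf{17} (1945), 240--255.

\bibitem[F]{F} Fedosov, B. V.: A simple geometrical construction of deformation
quantization. \textit{J. Differential Geom.} \textbf{40} (1994), 213--238.

\bibitem[G]{G} Getzler, E.: Koszul duality and the Poincar\'e--Birkhoff--Witt theorem.
\textit{Enseign. Math. (2)} \textbf{72} (2026), 241--272; arXiv:2405.14798.

\bibitem[GLS]{GLS} Gugenheim, V. K. A. M.; Lambe, L. A.; Stasheff, J. D.: Perturbation theory
in differential homological algebra. II. \textit{Illinois J. Math.} \textbf{35} (1991),
357--373.

\bibitem[HS]{HS} Halperin, S.; Stasheff, J.: Obstructions to homotopy equivalences.
\textit{Adv. in Math.} \textbf{32} (1979), 233--279.

\bibitem[KT]{KT} Khoroshkin, A.; Tamaroff, P.: Derived Poincar\'e--Birkhoff--Witt theorems
(with an appendix by V. Dotsenko), preprint arXiv:2003.06055.

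\bibitem[Ku]{Ku} Kuranishi, M.: On the locally complete families of complex analytic
structures. \textit{Ann. of Math. (2)} \textbf{75} (1962), 536--577.

\bibitem[MF]{MF} Moreno-Fern\'andez, J. M.: The Milnor--Moore theorem for $L_\infty$ algebras
in rational homotopy theory, preprint arXiv:1904.12530.

\end{thebibliography}
\end{document}
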